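\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Perm}{\operatorname{Perm}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Sharp asymptotics for coprime permutations\\ and coprime cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

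\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the number of permutations $\sigma$ of $\{1,\dots,n\}$ with $\gcd(j,\sigma(j))=1$ for every $j$. This solves a problem of Sah and Sawhney, whose estimate left an uncertainty of $\exp(n^{1-o(1)})$. The formula contains an explicit arithmetic factor, which is typically of order $\log n$ but fluctuates unboundedly around that value. The proof diagonalizes a rescaled coprimality matrix by Ramanujan sums and evaluates its permanent from the resulting spectrum. The same analysis gives an asymptotic formula for the number of Hamilton cycles in the coprime graph.
\end{abstract}

\tableofcontents

\section{Introduction}
Counting permutations with restricted positions amounts to evaluating a permanent. For dense matrices, entropy methods often identify the exponential growth rate. Finer information is harder to obtain, especially when the restrictions are arithmetic and involve primes of every size. This paper treats a basic example.

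\begin{definition}[Coprime permutations and coprime cycles]
A permutation $\sigma$ of $[n]=\{1,\dots,n\}$ is \emph{coprime} if $\gcd(j,\sigma(j))=1$ for all $j\in[n]$. Let $C(n)$ be the number of coprime permutations of $[n]$, and let $H(n)$ be the number of those consisting of a single $n$-cycle.
\end{definition}

Jackson \cite{Jac77} considered the enumeration of coprime permutations in 1977. Pomerance \cite{Pom22} proved that $n!/3.73^n<C(n)<n!/2.5^n$ for large $n$, and conjectured that $(C(n)/n!)^{1/n}$ converges. McNew (see \cite{Pom22}) predicted the limit
\[
\rho=\frac12\prod_{p>2}\frac{(p-1)^{2(1-1/p)}}{p\,(p-2)^{1-2/p}}=\frac1{2.65044\ldots}.
\]
Sah and Sawhney \cite{SS22} confirmed both predictions by showing that
\begin{equation}\label{eq:SS}
C(n)=n!\Big(\rho+O\big(e^{-\gamma\sqrt{\log n\log\log n}}\big)\Big)^n
\end{equation}
for some $\gamma>0$. To our knowledge, this is the best estimate available.

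Because the error in \eqref{eq:SS} is raised to the $n$-th power, it determines $C(n)$ only up to a factor $\exp(n^{1-o(1)})$. Sah and Sawhney posed the problem of finding sharper asymptotics \cite[Section 1.2]{SS22}. They pointed out that their method cannot give an error $n^{-\Omega(1)}$ inside the parentheses, and that it was not clear whether such a bound is true. Following Jackson, they considered an asymptotic expansion unlikely to be obtainable. We show that $C(n)$ has an explicit asymptotic equivalent.

\subsection{Notation}
The letter $p$ always denotes a prime. The functions $\mu,\varphi,\tau,\omega$ are the M\"obius function, Euler's function, the number of divisors and the number of prime divisors. We write $(k,l)$ and $[k,l]$ for the gcd and lcm, and $\{t\}$ for the fractional part. Let $\cD$ be the set of odd squarefree integers greater than $1$. Throughout, $I$ and $J$ are the sets of odd and even elements of $[n]$, respectively.

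For a matrix $B$, the submatrix with rows $S$ and columns $T$ is $B[S,T]$. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_\HS$ and $\|\cdot\|_1$. Vectors carry the Euclidean norm, and $\one$ is an all-ones vector.

The notation $f\ll g$ means $f=O(g)$. Implied constants may depend on the small parameters $\eps,\delta>0$, and $n$ is assumed large in terms of them. The symbols $\gamma,\gamma_1$ denote positive absolute constants. We freely use the standard bounds $d/\varphi(d)\le\tau(d)\ll d^\delta$ and $\sum_{d\le y}(d/\varphi(d))^2\ll y$; see \cite{MV07}.

\subsection{Main results}
\paragraph{The asymptotic formula}
Let $\mathfrak s=\prod_{p>2}(1-(p-1)^{-2})=0.66016\ldots$ be the twin prime constant, and put
\[
w(n)=\mathfrak s^{-n}\prod_{2<p\le n}\Big(\frac{p-2}{p-1}\Big)^{2\lfloor n/p\rfloor},
\qquad
\kappa=\prod_{d\in\cD}\Big(1-\frac1{\varphi(d)^2}\Big)^{-1}\approx1.574 .
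\]

\begin{thm}[Asymptotic formula]\label{thm:main}
There is $\gamma>0$ such that
\[
C(n)=\kappa\,\big(\lceil n/2\rceil!\big)^2\,w(n)\Big(1+O\big(e^{-\gamma\sqrt{\log n}}\big)\Big).
\]
If the Riemann hypothesis holds, the relative error is $O(n^{-1/2+\eps})$ for every $\eps>0$.
\end{thm}

For orientation, $C(50)\approx1.6\cdot10^{45}$ by the tables in \cite{Pom22}. The main term above is about $2.1\cdot10^{45}$, whereas $\rho^{50}\,50!\approx2.1\cdot10^{43}$.

The error in Theorem \ref{thm:main} comes mostly from one explicit sum. Keeping this sum in the formula gives a power saving unconditionally. Let $a(j)=\prod_{p\mid j,\,p>2}\frac{p-1}{p-2}$, and define
\begin{equation}\label{eq:K}
K(i,j)=\begin{cases}\mathfrak s\,a(i)a(j)&\text{if no odd prime divides }(i,j),\\0&\text{otherwise,}\end{cases}
\qquad
\Delta(n)=\frac4n\sum_{i\in I}\sum_{j\in J}\big(K(i,j)-1\big).
\end{equation}

\begin{thm}[Power-saving formula]\label{thm:power}
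For every $\eps>0$,
\[
C(n)=\kappa\,\big(\lceil n/2\rceil!\big)^2\,w(n)\,e^{\Delta(n)}\big(1+O(n^{-1/2+\eps})\big).
\]
\end{thm}

The weights $K(i,j)$ rescale the coprimality constraint at the odd primes so that every row has limiting mean $1$. The limiting kernel has the Ramanujan sums as eigenfunctions, and its nontrivial eigenvalues are $\mu(d)/\varphi(d)$ for $d\in\cD$. These are square summable and at most $1/2$ in absolute value. This is why the weighted count stays within a constant factor of $(\lceil n/2\rceil!)^2$, the number of permutations allowed by parity alone. Each eigenvalue contributes one factor to $\kappa$.

\paragraph{Size and fluctuations of the subexponential factor}
To compare Theorem \ref{thm:main} with \eqref{eq:SS}, set
\[
R(n)=\prod_{p>2}\Big(\frac{p-1}{p-2}\Big)^{2\{n/p\}}.
\]

\begin{corollary}\label{cor:size}
As $n\to\infty$,
\[
C(n)\sim\kappa\sqrt\pi\,R(n)\,\rho^n\,n!\times\begin{cases}(n/2)^{1/2}&\text{if $n$ is even},\\(n/2)^{3/2}&\text{if $n$ is odd}.\end{cases}
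\]
The factor $R(n)$ has the following properties.
\begin{enumerate}
\item For all $n\ge2$, we have $1\le R(n)\ll\log^2n$.
\item Let $n$ be uniform among the integers of a given parity in $[1,x]$. As $x\to\infty$, the variable $\log(R(n)/\log n)$ converges in distribution to a real random variable whose support is unbounded above and below.
\end{enumerate}
\end{corollary}

Thus the true error inside the parentheses in \eqref{eq:SS} is positive and of order $(\log n)/n$. Part 2 also shows that an arithmetic factor is unavoidable. No formula of the shape $C(n)\sim A\,n^{\alpha}(\log n)^{\beta}\rho^nn!$ holds, even along one parity class.

\paragraph{Application to coprime cycles}
The number $H(n)$ counts the circular arrangements of $1,\dots,n$ in which neighbors are coprime, with the two orientations distinguished \cite[A086595]{OEIS}. We know of no earlier asymptotic formula for it.

\begin{thm}[Coprime cycles]\label{thm:cycles}
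Let $m=\lceil n/2\rceil$. For every $\eps>0$,
\[
H(n)=m!\,(m-1)!\,w(n)\,e^{\Delta(n)}\big(1+O(n^{-1/2+\eps})\big).
\]
In particular, $H(n)\sim m!\,(m-1)!\,w(n)$, and a uniformly random coprime permutation is an $n$-cycle with probability $(2+o(1))/(\kappa n)$.
\end{thm}

The constant $\kappa$ is absent from the formula for $H(n)$, because excluding shorter cycles introduces a determinant that tends to $1/\kappa$.

\subsection{Related work}
Coprime matchings were first studied as an existence problem. Pomerance and Selfridge \cite{PS80} proved Newman's conjecture that $[n]$ has a coprime matching with every interval of $n$ integers, and Bohman and Peng \cite{BP22} connected such matchings with the lonely runner problem. From the enumerative literature we take two ingredients. The reduction by parity is due to Pomerance \cite{Pom22}. Up to row and column factors, $K$ is the entropy-maximizing weight of \cite[Section 1.2]{SS22}. The proof of \eqref{eq:SS} groups integers by their small prime factors and treats the large primes as an error, which limits its accuracy. Our argument keeps all primes.

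The approximation of the permanent of a doubly stochastic matrix by a determinant is due to McCullagh \cite{McC14}; see \cite{Tri26,Li26,DW26} for recent proofs and variants. A Gaussian limit of the kind used below appears for random samples in Harchaoui, Liu and Pal \cite{HLP24}. The matrix $K$ has unbounded entries and unequal line sums, so we prove the version of McCullagh's formula that we need. Its proof combines known devices. Han and Niles-Weed \cite{HNW24} used complex Gaussian vectors to bound permanents by products over eigenvalues, and Divoux and Wang \cite{DW26} derive McCullagh's formula from an expectation representation. The gamma integral is the classical one for rook polynomials \cite{God81}.

The identity used for cycles is a variant of the determinant--permanent formula of Goulden and Jackson \cite{GJ81}. The sum $n\Delta(n)$ is a relative of $\sum_d\mu(d)\{x/d\}^2$, which Kaczorowski and Wiertelak \cite{KW10} studied in connection with Euler's function.

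\subsection{Organization}
Section \ref{sec:perm} proves Theorems \ref{thm:main} and \ref{thm:power}, and Section \ref{sec:cycles} proves Theorem \ref{thm:cycles}. Section \ref{sec:disc} lists some remaining questions. The appendix contains the proof of Corollary \ref{cor:size} and the one estimate that uses the Riemann hypothesis.

\section{Asymptotics for coprime permutations}\label{sec:perm}
We first reduce Theorem \ref{thm:power} to a general estimate for permanents, and then prove that estimate. Theorem \ref{thm:main} follows once we bound $\Delta(n)$. From now on, fix $0<\eps<1/100$.

\subsection{The power-saving formula via Ramanujan sums}
The main step is an estimate for the permanents of large submatrices of $K$.

\begin{lemma}\label{lem:minors}
Let $I'\subseteq I$ and $J'\subseteq J$ both have size $m'=|I|-k$.
\begin{enumerate}
\item[(a)] If $k\le n^\eps+1$, then $\Perm K[I',J']=m'!\,\sqrt\kappa\,e^{\Delta(n)/2}\big(1+O(n^{-1/2+2\eps})\big)$.
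\item[(b)] If $k\le n/20$, then $\Perm K[I',J']\le m'!\,\exp(O(n^\eps+k))$.
\end{enumerate}
Moreover, $\Delta(n)=O(1)$ and $\sum_{i,i'\in I}K(i,i')=|I|^2+O(n)$.
\end{lemma}

Let us deduce Theorem \ref{thm:power} from this lemma. Suppose that $\sigma(J)\subseteq I$. Then $\prod_jK(j,\sigma(j))$ equals $\mathfrak s^n\prod_{j\le n}a(j)^2=1/w(n)$ if $\sigma$ is coprime, and vanishes otherwise. Hence
\begin{equation}\label{eq:weight}
\frac{C(n)}{w(n)}=\sum_{\sigma:\,\sigma(J)\subseteq I}\ \prod_{j=1}^nK(j,\sigma(j)).
\end{equation}
If $n=2m$, such a permutation exchanges $I$ and $J$, and the sum is $(\Perm K[I,J])^2$. If $n=2m-1$, exactly one odd number $i$ has an odd image $i'$, and the sum is
\[
\sum_{i,i'\in I}K(i,i')\,\Perm K[I\setminus\{i\},J]\,\Perm K[I\setminus\{i'\},J].
\]
In both cases Lemma \ref{lem:minors} gives $\kappa\,m!^2e^{\Delta(n)}(1+O(n^{-1/2+2\eps}))$. Since $\eps$ is arbitrary, Theorem \ref{thm:power} follows.

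We turn to the proof of Lemma \ref{lem:minors}. The Ramanujan sums
\[
c_d(i)=\sum_{r\mid(d,i)}r\,\mu(d/r)
\]
are multiplicative in $d$, and $c_p(i)$ equals $p-1$ if $p\mid i$ and $-1$ otherwise. The mean of $c_dc_{d'}$ over a period is $\varphi(d)$ if $d=d'$, and $0$ otherwise. In the real space $\ell^2(\cD)$, define
\[
u_i=\Big(\frac{c_d(i)}{\varphi(d)}\Big)_{d\in\cD},\qquad
v_i=\Big(\frac{\mu(d)c_d(i)}{\varphi(d)}\Big)_{d\in\cD},\qquad
\Lambda=\diag\Big(\frac1{\varphi(d)}\Big)_{d\in\cD}.
\]
Note that $\|\Lambda\|=1/2$ and $\|\Lambda\|_\HS<\infty$. Multiplicativity gives
\begin{equation}\label{eq:gram}
1+\ip{u_i}{v_j}=\prod_{p>2}\Big(1-\frac{c_p(i)c_p(j)}{(p-1)^2}\Big)=K(i,j).
\end{equation}
Indeed, the factor at $p$ is $1-(p-1)^{-2}$ if $p\nmid ij$. It is $\frac{p-1}{p-2}$ times this if $p$ divides exactly one of $i,j$, and it is $0$ if $p$ divides both.

\begin{lemma}\label{lem:arith}
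Let $\cA\in\{I,J\}$ and $s=\sum_{i\in\cA}u_i$. For all $i\ge1$ and $0<\delta<1/4$,
\[
\|u_i\|^2\le2\tau(i),\qquad
\Big\|\sum_{i\in\cA}u_iu_i^\top-|\cA|\Lambda\Big\|_\HS\ll n^{1/2+\delta},\qquad
\ip{s}{\Lambda s}\ll n^\delta,\qquad \|s\|^2\ll n .
\]
The same bounds hold with $v_i$ in place of $u_i$.
\end{lemma}
\begin{proof}
The vectors $u_i$ and $v_i$ differ by fixed sign changes of the coordinates, so it suffices to treat $u_i$. The first bound follows from
\[
1+\|u_i\|^2=\prod_{p>2}\Big(1+\frac{c_p(i)^2}{(p-1)^2}\Big)\le2^{\omega(i)}e^{\pi^2/24}.
\]

For odd $q$, let $N_q$ be the number of multiples of $q$ in $\cA$. The set $\cA$ is a progression of difference $2$, and $N_q=0$ for $q>n$. Therefore $|N_q-|\cA|/q|\le\min(1,n/q)$. For $d,d'\in\cD\cup\{1\}$, orthogonality gives
\[
E(d,d'):=\sum_{i\in\cA}c_d(i)c_{d'}(i)-|\cA|\varphi(d)1_{d=d'}
=\sum_{r\mid d,\ r'\mid d'}rr'\mu(d/r)\mu(d'/r')\Big(N_{[r,r']}-\frac{|\cA|}{[r,r']}\Big).
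\]
It follows that
\begin{equation}\label{eq:E}
|E(d,d')|\le\sum_{r\mid d,\ r'\mid d'}\min\big(rr',\,n\cdot(r,r')\big)\le\tau(d)\tau(d')\,dd'\min\Big(1,\frac n{[d,d']}\Big).
\end{equation}
At most $3^{\omega(q)}$ pairs have $[d,d']=q$. Hence the square of the Hilbert--Schmidt norm is
\[
\sum_{d,d'\in\cD}\frac{E(d,d')^2}{\varphi(d)^2\varphi(d')^2}\ll\sum_qq^{2\delta}\min(1,n^2/q^2)\ll n^{1+2\delta}.
\]
Since $s(d)=E(d,1)/\varphi(d)$, we also get $\ip s{\Lambda s}\le\sum_d\tau(d)^2\min(d,n)^2\varphi(d)^{-3}\ll n^\delta$.

For the last bound, let $g(d)=\mu(d)d^2/\varphi(d)^2$ for odd $d$, and $g(d)=0$ for even $d$. We claim that, for $Y\ge1$,
\begin{equation}\label{eq:tail}
\sum_{k,l:\,[k,l]\ge Y}\frac1{kl}\sum_{d:\,[k,l]\mid d}|g(d)|\min\Big(1,\frac{kl\,n^2}{d^2}\Big)\ll nY^{-1/3}.
\end{equation}
Write $q=[k,l]$ and $d=qf$, so that $|g(d)|\le|g(q)g(f)|$. From $\sum_{f\le y}|g(f)|\ll y$ we obtain $\sum_f|g(f)|\min(1,y^2/f^2)\ll y$ for all $y>0$. Take $y=n\sqrt{kl}/q$ and use $kl\ge q$. The left side of \eqref{eq:tail} is then
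\[
\ll n\sum_{q\ge Y}|g(q)|\,3^{\omega(q)}q^{-3/2}\ll nY^{-1/3}.
\]
Finally, the first inequality in \eqref{eq:E} gives $|E(d,1)|\le\sum_{k\mid d}\min(d/k,n)$. After squaring, we see that $\|s\|^2$ is at most the left side of \eqref{eq:tail} with $Y=1$.
\end{proof}

The next lemma converts these bounds into an estimate for the permanent. It concerns arbitrary vectors and is proved in Section \ref{sec:gauss}.

\begin{lemma}\label{lem:perm}
Let $u_1,\dots,u_m,v_1,\dots,v_m$ be vectors in a real $\ell^2$ space with squared norms at most $L$, where $L\ge1$. Put $W=(\ip{u_i}{v_j})_{i,j\le m}$ and
\[
M_u=\frac1m\sum_iu_iu_i^\top,\qquad \bar u=\frac1{\sqrt m}\sum_iu_i,
\]
and define $M_v$ and $\bar v$ in the same way.
\begin{enumerate}
\item[(a)] If $\|M_u\|,\|M_v\|\le2/3$, then $|\Perm(\one\one^\top+W)|\le m!\exp\big(O(L+\|\bar u\|^2+\|\bar v\|^2)\big)$.
\item[(b)] Let $\Lambda=\diag(\lambda_d)$ with $0\le\lambda_d\le1/2$. Suppose that
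\[
\|\Lambda\|_\HS,\|\bar u\|,\|\bar v\|\le A,\qquad \log m\le L\le m^{1/5},\qquad \|M_u-\Lambda\|_\HS,\|M_v-\Lambda\|_\HS\le\frac L{\sqrt m}.
\]
Then, for $m$ large in terms of $A$,
\[
\frac{\Perm(\one\one^\top+W)}{m!}=e^{\ip{\bar u}{\bar v}}\prod_d(1-\lambda_d^2)^{-1/2}+O_A\Big(\frac{L^2}{\sqrt m}+\ip{\bar u}{\Lambda\bar u}+\ip{\bar v}{\Lambda\bar v}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:minors}]
By \eqref{eq:gram},
\begin{equation}\label{eq:Delta}
\frac n4\Delta(n)=\Big\langle\sum_{i\in I}u_i,\sum_{j\in J}v_j\Big\rangle,\qquad
\sum_{i,i'\in I}K(i,i')=|I|^2+\Big\langle\sum_{i\in I}u_i,\sum_{i\in I}v_i\Big\rangle .
\end{equation}
Both inner products are $O(n)$ by Lemma \ref{lem:arith}, which proves the last two assertions. For the rest, apply Lemma \ref{lem:perm} to $(u_i)_{i\in I'}$ and $(v_j)_{j\in J'}$, with $m=m'$ and $L=n^\eps$.

In case (a), only $O(n^\eps)$ vectors have been deleted, each of norm at most $n^{\eps/2}$. Lemma \ref{lem:arith} with $\delta=\eps/2$ gives
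\[
\|M_u-\Lambda\|_\HS\ll n^{-1/2+\eps/2},\qquad
\Big\|\bar u-\frac1{\sqrt{m'}}\sum_{i\in I}u_i\Big\|\ll n^{-1/2+3\eps/2}.
\]
Hence $\|\bar u\|\ll1$ and $\ip{\bar u}{\Lambda\bar u}\ll n^{-1+3\eps}$. The same holds for $v$, and \eqref{eq:Delta} gives $\ip{\bar u}{\bar v}=\Delta(n)/2+O(n^{-1/2+2\eps})$. Now Lemma \ref{lem:perm}(b) applies. Its main term is bounded below, so its additive error is also a relative error.

In case (b), we have $|I|/m'\le10/9$, and so $\|M_u\|\le\frac{10}9(\frac12+o(1))\le\frac23$. By Cauchy--Schwarz,
\[
\Big\|\sum_{i\in I\setminus I'}u_i\Big\|^2\le k\,\Big\|\sum_{i\in I}u_iu_i^\top\Big\|\ll kn .
\]
Thus $\|\bar u\|^2\ll1+k$. The same bounds hold for $v$, and Lemma \ref{lem:perm}(a) finishes the proof.
\end{proof}

\subsection{Permanents via complex Gaussian averages}\label{sec:gauss}
\begin{proof}[Proof of Lemma \ref{lem:perm}]
We write the permanent as the mean of a random product and bound a moment of this product in terms of the eigenvalues of $M_u$ and $M_v$. This proves (a). It also lets us discard rare events in (b), after which two terms of a Taylor expansion suffice.

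\medskip\noindent\emph{Step 1: an exact representation.}
Let $\xi=(\xi_d)$ be independent standard complex Gaussians, so that $\E|\xi_d|^2=1$ and $\E\xi_d^2=0$. Independently, let $t$ have density $t^me^{-t}/m!$ on $(0,\infty)$. Put $z=\sqrt{m/t}$ and
\[
x_i=\frac1{\sqrt m}\sum_du_i(d)\xi_d,\qquad y_j=\frac1{\sqrt m}\sum_dv_j(d)\overline{\xi_d},\qquad
\Phi=\prod_{i=1}^m(1+zx_i)\prod_{j=1}^m(1+zy_j).
\]
We have $\E x_ix_{i'}=\E y_jy_{j'}=0$ and $\E x_iy_j=W_{ij}/m$. By Wick's formula, $\E\prod_{i\in S}x_i\prod_{j\in T}y_j$ equals $m^{-k}\Perm W[S,T]$ if $|S|=|T|=k$, and vanishes if $|S|\ne|T|$. Also, $\E t^{-k}=(m-k)!/m!$ for $0\le k\le m$. Therefore
\begin{equation}\label{eq:rep}
\E\Phi=\sum_{k=0}^m\frac{(m-k)!}{m!}\sum_{|S|=|T|=k}\Perm W[S,T]=\frac{\Perm(\one\one^\top+W)}{m!}.
\end{equation}

\medskip\noindent\emph{Step 2: domination.}
Define
\[
\ell=\sum_ix_i+\sum_jy_j,\qquad V=\frac{\|x\|^2+\|y\|^2}2,\qquad V'=V+\frac{|\ell|}2,\qquad X=V+|\ell| .
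\]
Apply the AM--GM inequality to the $2m$ numbers $|1+zx_i|^2$ and $|1+zy_j|^2$, and then use $2z\le1+z^2$. This gives
\[
|\Phi|\le\Big(1+\frac{z\re\ell}m+\frac{z^2V}m\Big)^m\le e^{|\ell|/2}\Big(1+\frac{V'}t\Big)^m .
\]
For a Borel set $\mathcal B\subseteq(0,\infty)$, integration in $t$ yields
\begin{equation}\label{eq:dom}
\E\big[|\Phi|1_{t\in\mathcal B}\mid\xi\big]\le\frac{e^{|\ell|/2}}{m!}\int_{\mathcal B}(t+V')^me^{-t}\dd t=e^{X}\,\PP(t-V'\in\mathcal B\mid\xi).
\end{equation}
Suppose that $\|M_u\|,\|M_v\|\le2/3$. The eigenvalues of $\frac54M_u$ lie in $[0,5/6]$ and have sum at most $5L/4$. Hence
\[
\E e^{5\|x\|^2/4}=\det\big(\Id-\tfrac54M_u\big)^{-1}\le e^{O(L)}.
\]
The same holds for $y$, so $\E e^{5V/4}\le e^{O(L)}$ by Cauchy--Schwarz. The real and imaginary parts of $\ell$ are centered Gaussians with variance at most $\|\bar u\|^2+\|\bar v\|^2$. H\"older's inequality now gives
\begin{equation}\label{eq:moment}
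\E e^{9X/8}\le\big(\E e^{5V/4}\big)^{9/10}\big(\E e^{45|\ell|/4}\big)^{1/10}\le\exp\big(O(L+\|\bar u\|^2+\|\bar v\|^2)\big).
\end{equation}
Together with \eqref{eq:rep} and \eqref{eq:dom}, this proves (a).

\medskip\noindent\emph{Step 3: discarding rare events.}
Assume the hypotheses of (b). They imply those of (a) for large $m$. From here on, constants may depend on $A$. For a large constant $A_1$, let $\cG$ be the event that
\begin{gather*}
X\le A_1L,\qquad \max_i|x_i|,\ \max_j|y_j|\le\frac{A_1L}{\sqrt m},\\
\Big|\sum_ix_i^2-\sum_d\lambda_d\xi_d^2\Big|,\ \Big|\sum_jy_j^2-\sum_d\lambda_d\overline{\xi_d}^{\,2}\Big|\le\frac{A_1L^2}{\sqrt m}.
\end{gather*}
The series converge almost surely and in $L^2$, since $\sum_d\lambda_d^2<\infty$.

By \eqref{eq:moment}, the first condition fails with probability at most $e^{O(L)-A_1L}$. Each $x_i$ and $y_j$ has variance at most $L/m$, so the second fails with probability at most $2me^{-A_1^2L}$. The last two quantities are the absolute values of the centered Gaussian quadratic forms $\xi^\top(M_u-\Lambda)\xi$ and $\overline\xi^\top(M_v-\Lambda)\overline\xi$. By the Hanson--Wright inequality, such a form exceeds $\lambda\ge1$ times the Hilbert--Schmidt norm of its matrix with probability $O(e^{-\gamma\lambda})$. We take $\lambda=A_1L$.

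Thus $\PP(\cG^c)$ is smaller than any prescribed fixed power of $e^{-L}$, provided $A_1$ is large enough. By \eqref{eq:dom}, \eqref{eq:moment} and H\"older's inequality, we can fix $A_1$ so that $\PP(\cG^c)\le1/m$ and
\[
\E|\Phi|1_{\cG^c}\le\big(\E e^{9X/8}\big)^{8/9}\,\PP(\cG^c)^{1/9}\le e^{-L}\le1/m .
\]
Next let $\mathcal B=\{t>0:|t-m|>L\sqrt m\}$. The Chernoff bound for the gamma distribution gives $\PP(|t-m|>L\sqrt m/2)\ll e^{-\gamma L^2}$. On $\cG$ we have $V'\le X\le A_1L$, so \eqref{eq:dom} implies
\[
\E|\Phi|1_{\cG}1_{t\in\mathcal B}\ll e^{A_1L-\gamma L^2}\ll1/m .
\]
Consequently, the complement of $\cG'=\cG\cap\{t\notin\mathcal B\}$ has probability $O(1/m)$ and contributes $O(1/m)$ to $\E\Phi$.

\medskip\noindent\emph{Step 4: the Gaussian integral.}
On $\cG'$ we have $z=1+O(L/\sqrt m)$ and $\sum_i|x_i|^3+\sum_j|y_j|^3\ll L^2/\sqrt m$. Expanding the logarithm of each factor of $\Phi$, we find that on $\cG'$,
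\[
\Phi=\exp\Big(z\ell-\frac{z^2}2\Big(\sum_ix_i^2+\sum_jy_j^2\Big)+O\Big(\frac{L^2}{\sqrt m}\Big)\Big)=\Psi\cdot\Big(1+O\Big(\frac{L^2}{\sqrt m}\Big)\Big),
\]
where
\[
\Psi=\prod_d\exp\big(\bar u(d)\xi_d+\bar v(d)\overline{\xi_d}-\lambda_d\re\xi_d^2\big).
\]
For real $\alpha,\beta$ and $0\le\lambda<1$, integration over the real and imaginary parts of $\xi_d$ gives
\begin{equation}\label{eq:onedim}
\E\exp\big(\alpha\xi_d+\beta\overline{\xi_d}-\lambda\re\xi_d^2\big)=\frac1{\sqrt{1-\lambda^2}}\exp\Big(\frac{\alpha\beta-\lambda(\alpha^2+\beta^2)/2}{1-\lambda^2}\Big).
\end{equation}
First take $\alpha=\beta=\frac34(\bar u(d)+\bar v(d))$ and $\lambda=\frac32\lambda_d\le\frac34$. This shows that $\Psi$ and its partial products have norm $O(1)$ in $L^{3/2}$. Hence the complement of $\cG'$ contributes $O(\PP(\cG'^c)^{1/3})$ to $\E|\Psi|$. By enlarging $A_1$ in Step 3, we may assume that $\PP(\cG'^c)\ll m^{-3}$. We conclude that
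\[
\E\Phi=\E\Psi+O(L^2/\sqrt m).
\]
By uniform integrability, $\E\Psi$ is the product of \eqref{eq:onedim} over $d$, with $(\alpha,\beta,\lambda)=(\bar u(d),\bar v(d),\lambda_d)$. For $\lambda\le1/2$, the exponent on the right of \eqref{eq:onedim} differs from $\alpha\beta$ by at most $\lambda(\alpha^2+\beta^2)$. This proves (b).
\end{proof}

\subsection{The correction term via M\"obius cancellation}\label{sec:mobius}
Theorem \ref{thm:main} follows from Theorem \ref{thm:power} and the next lemma.

\begin{lemma}\label{lem:Delta}
There is $\gamma>0$ such that $\Delta(n)\ll e^{-\gamma\sqrt{\log n}}$. Under the Riemann hypothesis, $\Delta(n)\ll n^{-1/2+\eps}$.
\end{lemma}
\begin{proof}
We prove the unconditional bound here and the conditional one in Appendix \ref{app:RH}. Let $\theta(t)=t-\lfloor t+1/2\rfloor$ and $x\in[n,n+1)$. An odd integer $r$ has $\lfloor x/(2r)+1/2\rfloor$ multiples in $I$ and $\lfloor x/(2r)\rfloor$ multiples in $J$. For $d\in\cD$ we have $\sum_{k\mid d}\mu(k)=0$, and therefore
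\[
\sum_{i\in I}c_d(i)=-d\sum_{k\mid d}\frac{\mu(k)}k\,\theta\Big(\frac{kx}{2d}\Big),\qquad
\sum_{j\in J}c_d(j)=-d\sum_{l\mid d}\frac{\mu(l)}l\Big\{\frac{lx}{2d}\Big\}.
\]
With $g$ as in \eqref{eq:tail} and $q=[k,l]$, define
\[
F_{k,l}(t)=\theta(kt)\{lt\},\qquad S_{k,l}(y)=\sum_{(f,q)=1}g(f)F_{k,l}(y/f).
\]
Note that $|F_{k,l}(t)|\le\min(1,kl\,t^2)$. Substitute the two sums into \eqref{eq:Delta}, add the bounded term $d=1$, and write $d=qf$. The rearrangement is justified by \eqref{eq:tail}, which also gives, for every $Y\ge1$,
\begin{equation}\label{eq:expand}
\frac n4\Delta(n)=\sum_{k,l:\,q<Y}\frac{\mu(k)\mu(l)g(q)}{kl}\,S_{k,l}\Big(\frac x{2q}\Big)+O\big(1+nY^{-1/3}\big).
\end{equation}

The function $f\mapsto g(f)1_{(f,q)=1}$ is the Dirichlet convolution $\mu*h_q$. Here $h_q$ is multiplicative, and its value at every positive power of $p$ is $1$ if $p\mid2q$ and $1-p^2/(p-1)^2=O(1/p)$ otherwise. In particular,
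\begin{equation}\label{eq:h}
\sum_r|h_q(r)|\,r^{-1/2}\ll q^\delta .
\end{equation}
The prime number theorem gives $\sum_{f\le z}\mu(f)\ll ze^{-\gamma_1\sqrt{\log z}}$ \cite[Chapter 6]{MV07}. For $1\le r\le z$, this implies $\sum_{f\le z/r}\mu(f)\ll r^{-1/2}ze^{-\gamma_1\sqrt{\log z}}$. By \eqref{eq:h},
\begin{equation}\label{eq:pnt}
\sum_{f\le z,\ (f,q)=1}g(f)\ll q\,z\,e^{-\gamma_1\sqrt{\log z}}.
\end{equation}

Take $Y=\exp(\gamma_1\sqrt{\log n}/10)$, $q<Y$ and $y=n/(2q)$. The bound on $|F_{k,l}|$ shows that the ranges $f\le y/Y$ and $f>yY^3$ contribute $O(y/Y)$ to $S_{k,l}(y)$. In the remaining range we have $f\ge\sqrt n$, and $f\mapsto F_{k,l}(y/f)$ has total variation $O(Y^2)$. By partial summation and \eqref{eq:pnt}, this range contributes
\[
\ll yY^6e^{-\gamma_1\sqrt{(\log n)/2}}\ll y/Y .
\]
Since $\sum_q|g(q)|3^{\omega(q)}q^{-2}$ converges, \eqref{eq:expand} yields $\Delta(n)\ll Y^{-1/3}$.
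\end{proof}

\section{Application to coprime cycles}\label{sec:cycles}
\subsection{Preliminaries}
Let $m=\lceil n/2\rceil=|I|$. Put $J^*=J$ if $n$ is odd and $J^*=J\setminus\{2\}$ if $n$ is even, so that $|J^*|=m-1$. Consider the paths that alternate between $I$ and $J^*$ and visit every element of $I\cup J^*$ exactly once. The weight of a path is the product of $K$ over its edges. For $i,i'\in I$, let $P(i,i')$ be the total weight of these paths from $i$ to $i'$.

A coprime $n$-cycle becomes such a path when we delete the vertex $2$, if $n$ is even, or the unique step between two odd numbers, if $n$ is odd. As in \eqref{eq:weight}, this gives
\begin{equation}\label{eq:HP}
\frac{H(n)}{w(n)}=\begin{cases}\sum_{i,i'\in I}K(i,2)\,P(i,i')\,K(i',2)&\text{if $n$ is even},\\[3pt]\sum_{i,i'\in I}K(i,i')\,P(i,i')&\text{if $n$ is odd}.\end{cases}
\end{equation}

We next express $P$ through permanents. Let $B=K[I,J^*]$ and $\alpha,\beta\in\mathbb R^I$. For $S\subseteq I$ and $T\subseteq J^*$ with $|S|=|T|+1$, let $D_\alpha(S,T)$ be the determinant of $B[S,T]$ with the column $(\alpha_i)_{i\in S}$ placed in front. All sums over $S,T$ below run over such pairs, unless stated otherwise. We claim that
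\begin{equation}\label{eq:paths}
\alpha^\top P\beta=\sum_{S,T}(-1)^{|T|}D_\alpha(S,T)D_\beta(S,T)\,\big(\Perm B[I\setminus S,J^*\setminus T]\big)^2 .
\end{equation}

To prove this, take commuting variables $x_i$ $(i\in I)$ and $y_j$ $(j\in J^*)$, and set $X=\diag(x_i)$, $Y=\diag(y_j)$ and $N=BYB^\top X$. Expansion into principal minors and the Cauchy--Binet formula give the polynomial identity
\begin{equation}\label{eq:CB}
\det(\Id-N+\beta\alpha^\top X)-\det(\Id-N)=\sum_{S,T}(-1)^{|T|}D_\alpha(S,T)D_\beta(S,T)\,x^Sy^T,
\end{equation}
where $x^S=\prod_{i\in S}x_i$ and $y^T=\prod_{j\in T}y_j$. Now work modulo the squares of the variables. Then $\alpha^\top P\beta$ is the coefficient of $x^Iy^{J^*}$ in $\alpha^\top X(\Id-N)^{-1}\beta$. By the matrix determinant lemma, the latter expression is \eqref{eq:CB} divided by $\det(\Id-N)$. MacMahon's master theorem, applied to the block matrix $\left(\begin{smallmatrix}0&B\\B^\top&0\end{smallmatrix}\right)$, gives
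\[
\det(\Id-N)^{-1}=\sum_{|S|=|T|}(\Perm B[S,T])^2\,x^Sy^T .
\]
Multiplying the two expansions proves \eqref{eq:paths}.

We also need the following continuity bound for trace class operators \cite[Theorem 3.4]{Sim05}:
\begin{equation}\label{eq:lip}
|\det(\Id+N_1)-\det(\Id+N_2)|\le\|N_1-N_2\|_1\,e^{1+\|N_1\|_1+\|N_2\|_1}.
\end{equation}

\subsection{Counting alternating paths}
The key point is that $P$ is close to a multiple of the projection onto the constants. Let $\be=\one/\sqrt m\in\mathbb R^I$.

\begin{lemma}\label{lem:paths}
Uniformly in $\alpha,\beta\in\mathbb R^I$,
\[
\alpha^\top P\beta=(m-1)!^2\,e^{\Delta(n)}\Big(\ip\alpha\be\ip\beta\be+O\big(n^{-1/2+2\eps}\|\alpha\|\|\beta\|\big)\Big).
\]
\end{lemma}

We first deduce Theorem \ref{thm:cycles}. By \eqref{eq:gram} and Lemma \ref{lem:arith}, $0\le K(i,j)\le n^\eps$ for $i,j\le n$. For even $n$, take $\alpha=\beta=(K(i,2))_{i\in I}$. Then $\|\alpha\|^2\le mn^{2\eps}$, and
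\[
\sum_{i\in I}\alpha_i=m+\Big\langle\sum_{i\in I}u_i,v_2\Big\rangle=m+O(\sqrt n).
\]
For odd $n$, write $K(i,i')=1+\sum_du_i(d)v_{i'}(d)$ and apply the lemma to each term. The products $\|\alpha\|\|\beta\|$ sum to $m+\sum_{i\in I}\|u_i\|^2\ll mn^\eps$. The products $\ip\alpha\be\ip\beta\be$ sum to $m^{-1}\sum_{i,i'\in I}K(i,i')=m+O(1)$. In both cases, \eqref{eq:HP} gives
\[
H(n)/w(n)=m\,(m-1)!^2\,e^{\Delta(n)}\big(1+O(n^{-1/2+4\eps})\big).
\]
This is the first claim of Theorem \ref{thm:cycles}. The others follow from Lemma \ref{lem:Delta} and Theorem \ref{thm:power}.

\begin{proof}[Proof of Lemma \ref{lem:paths}]
We may assume that $\|\alpha\|=\|\beta\|=1$. Write $B=\one\one^\top+W$, and put
\[
M_u=\frac1m\sum_{i\in I}u_iu_i^\top,\qquad M_v=\frac1m\sum_{j\in J^*}v_jv_j^\top .
\]
By Lemma \ref{lem:arith}, both operators are within $O(n^{-1/2+\eps})$ of $\Lambda$ in Hilbert--Schmidt norm. We have $\|W\|_\HS^2=m^2\operatorname{Tr}(M_uM_v)$ and $\|W\one\|^2\le m\|M_u\|\,\|\sum_{j\in J^*}v_j\|^2$, with a similar bound for $W^\top\one$. Hence
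\begin{equation}\label{eq:W}
\|B\|_\HS,\ \|W\|_\HS,\ \|W\one\|,\ \|W^\top\one\|\ll m .
\end{equation}

We begin by replacing the permanents in \eqref{eq:paths} with their asymptotic values. Let $B_j$ be the columns of $B$. By Cauchy--Binet and Hadamard's inequality, $\sum_SD_\alpha(S,T)^2\le\prod_{j\in T}\|B_j\|^2$. Thus, by Cauchy--Schwarz,
\begin{equation}\label{eq:abs}
m^{-2k}\sum_{S,T:\,|T|=k}|D_\alpha(S,T)D_\beta(S,T)|\le\frac{(\|B\|_\HS/m)^{2k}}{k!}\le\frac{e^{O(k)}}{k!}.
\end{equation}
Let $k=|T|$. For $k\le n^\eps$, Lemma \ref{lem:minors}(a) gives
\[
\big(\Perm B[I\setminus S,J^*\setminus T]\big)^2=(m-1)!^2\,m^{-2k}\,\kappa\,e^{\Delta(n)}\big(1+O(n^{-1/2+2\eps})\big).
\]
For $k>n^\eps$, the same square is at most
\[
(m-1-k)!^2\,e^{O(k)}\sqrt{k!}\le(m-1)!^2\,m^{-2k}\,e^{O(k)}\sqrt{k!}.
\]
This follows from Lemma \ref{lem:minors}(b) if $k+1\le n/20$. For larger $k$ it follows from $K(i,j)\le n^\eps$, because then $n^{\eps n}\le\sqrt{k!}$.

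By \eqref{eq:abs}, the terms with $k>n^\eps$ are negligible, both before and after the replacement. Put $G=BB^\top/m^2$, and use \eqref{eq:CB} with $x_i=1$ and $y_j=m^{-2}$. We obtain
\begin{equation}\label{eq:detdiff}
\frac{\alpha^\top P\beta}{(m-1)!^2\,\kappa\,e^{\Delta(n)}}=\det(\Id-G+\beta\alpha^\top)-\det(\Id-G)+O(n^{-1/2+2\eps}).
\end{equation}

It remains to evaluate the determinants. Let $Q=\Id-\be\be^\top$ and $G_1=QWW^\top Q/m^2$. From \eqref{eq:W} we get $\|G\|_1\ll1$ and
\[
\|G-\be\be^\top-G_1\|_1\ll m^{-1/2},\qquad\|G_1-WW^\top/m^2\|_1\ll m^{-1/2}.
\]
By \eqref{eq:lip}, we may replace $G$ by $\be\be^\top+G_1$ in \eqref{eq:detdiff}. Since $G_1$ is symmetric and $G_1\be=0$, the adjugate of $\Id-\be\be^\top-G_1$ is $\det(\Id-G_1)\,\be\be^\top$. The difference of determinants therefore becomes $\ip\alpha\be\ip\beta\be\det(\Id-G_1)$.

Sylvester's identity gives $\det(\Id-WW^\top/m^2)=\det(\Id-M_uM_v)$. Moreover,
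\[
\|M_uM_v-\Lambda^2\|_1\le\|M_u-\Lambda\|_\HS\|M_v\|_\HS+\|\Lambda\|_\HS\|M_v-\Lambda\|_\HS\ll n^{-1/2+\eps}.
\]
Two more applications of \eqref{eq:lip} yield
\[
\det(\Id-G_1)=\det(\Id-\Lambda^2)+O(n^{-1/2+\eps})=\kappa^{-1}+O(n^{-1/2+\eps}),
\]
which completes the proof.
\end{proof}

\section{Discussion}\label{sec:disc}
We have determined $C(n)$ and $H(n)$ up to a factor $1+o(1)$ from the spectrum of the rescaled coprimality kernel. Three questions remain.

\paragraph{The optimal error term}
Step 4 in the proof of Lemma \ref{lem:perm} bounds the cubic terms by their absolute values, although they should cancel to first order. We therefore expect, but have not proved, that Theorem \ref{thm:power} holds with error $O(n^{-1+\eps})$.

\paragraph{A converse to the conditional bound}
By Theorem \ref{thm:power}, the relative error in Theorem \ref{thm:main} is $O(n^{-1/2+\eps})$ for all $\eps>0$ exactly when $\Delta(n)$ obeys the same bounds. We do not know whether this implies the Riemann hypothesis.

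\paragraph{Other intervals}
One can also ask for the number of coprime matchings between $[n]$ and an arbitrary interval of length $n$, which is positive by \cite{PS80}. Such an interval may contain a multiple of every prime up to $n$. A uniform formula would have to treat these exceptional elements separately, since the norm bound in Lemma \ref{lem:perm}(b) fails for them.

\appendix
\section{Deferred proofs}
\subsection{Proof of Corollary \ref{cor:size}}
Writing $\lfloor n/p\rfloor=n/p-\{n/p\}$ gives $w(n)=(2\rho)^nR(n)$. The asymptotic formula now follows from Theorem \ref{thm:main} and Stirling's formula.

In the rest of the proof, all primes are odd. Let $b_p=2\log\frac{p-1}{p-2}=2/p+O(p^{-2})$, so that $\log R(n)=\sum_pb_p\{n/p\}$. For $n\le x$, the primes $p>x$ contribute $O(1/\log x)$ by Chebyshev's bound. Taking $x=n$ and using Mertens' theorem proves part 1.

For part 2, put $\psi_p(n)=\{n/p\}-\frac{p-1}{2p}$, which has mean zero modulo $p$. By Mertens' theorem, there is a constant $b$ such that, uniformly for $n\le x$,
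\[
\log R(n)=\log\log x+b+\sum_{p\le x}b_p\psi_p(n)+o(1).
\]
Let $x$ be an integer and let $n$ be uniform on $[x]$. Then $\log\log x-\log\log n\to0$ in probability. We claim that, for fixed $y\ge3$,
\begin{equation}\label{eq:L2}
\limsup_{x\to\infty}\E\Big|\sum_{y<p\le x}b_p\psi_p(n)\Big|^2\ll\frac1y .
\end{equation}
For $p\ne p'$, periodicity gives $\E\psi_p(n)\psi_{p'}(n)\ll pp'/x$. The sum over $y<p\le\sqrt x$ therefore has second moment $O(1/y+1/\log^2x)$.

For the range $\sqrt x<p\le x$, write $n=\lfloor t\rfloor$ with $t$ uniform on $[1,x+1)$. Then $\psi_p(n)=\{t/p\}-1/2+O(1/p)$. Truncate the Fourier series of $\{t/p\}-1/2$ to the frequencies $h/p$ with $1\le|h|\le\log x$. For each $p$, the error has $L^2$ norm $O((\log x)^{-1/2})$. The total error is $o(1)$, because $\sum_{\sqrt x<p\le x}b_p\ll1$.

The Montgomery--Vaughan inequality \cite{MV74} states that, on an interval of length $x$,
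\[
\int\Big|\sum_ra_re^{i\lambda_rt}\Big|^2\dd t\ll\sum_r|a_r|^2\Big(x+\frac1{\min_{r'\ne r}|\lambda_r-\lambda_{r'}|}\Big).
\]
Since $|h/p-h/p'|\ge1/(2p^2)$ for $p'\ne p$, it gives
\[
\E\Big|\sum_{\sqrt x<p\le x}b_pe^{2\pi iht/p}\Big|^2\ll\sum_{\sqrt x<p\le x}\Big(\frac1{p^2}+\frac1x\Big)\ll\frac1{\log x}.
\]
The Fourier coefficients are $O(1/|h|)$, so the truncated sum has $L^2$ norm $O(\log\log x/\sqrt{\log x})$. This proves \eqref{eq:L2}, and the bound remains valid after conditioning on the parity of $n$.

In either parity class, the residues of $n$ modulo the odd primes $p\le y$ converge to independent uniform residues $U_p$. By \eqref{eq:L2}, the variable $\log(R(n)/\log n)$ converges in distribution to
\[
b+\sum_pb_p\psi_p(U_p),
\]
where the series converges in $L^2$. With positive probability, the sum over $p\le y$ takes each of the values $\pm\sum_{p\le y}b_p\frac{p-1}{2p}$, and these tend to $\pm\infty$. For large $y$, the independent tail has absolute value at most $1$ with probability at least $1/2$. Hence the support is unbounded in both directions. \qed

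\subsection{Proof of the conditional bound in Lemma \ref{lem:Delta}}\label{app:RH}
Assume the Riemann hypothesis. Fix a small $\delta>0$, and put $\beta=1/2+\delta$ and $\eta=1/(2n)$. Write $F=F_{k,l}$ and $q=[k,l]$. The Mellin transform
\[
\widehat F(s)=\int_0^\infty F(t)\,t^{-s-1}\dd t
\]
is holomorphic in $0<\re s<2$ and bounded on closed substrips. We first show that, for $Z\ge1$,
\begin{equation}\label{eq:dyadic}
\int_{Z\le|\nu|\le2Z}|\widehat F(\beta+i\nu)|\dd\nu\ll q^\beta .
\end{equation}

Let $\vartheta$ be either of the functions $\theta$ and $\{\cdot\}$, and let $0<u\le1$. The difference $|\vartheta(te^u)-\vartheta(t)|$ is at most $1$. It is also at most $2ut$, unless $t\in[re^{-u},r)$ for some $r\in\{\frac12,1,\frac32,\dots\}$. Since $1<2\beta<2$, it follows that
\[
\int_0^\infty|\vartheta(te^u)-\vartheta(t)|^2\,t^{-2\beta-1}\dd t\ll u^{2\beta}+u\sum_rr^{-2\beta}\ll u .
\]
Both factors of $F$ are bounded by $1$. Rescaling $t$ and applying Plancherel's theorem, we get
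\[
\int_{\mathbb R}\big|e^{u(\beta+i\nu)}-1\big|^2\,|\widehat F(\beta+i\nu)|^2\dd\nu=2\pi\int_0^\infty|F(te^u)-F(t)|^2\,t^{-2\beta-1}\dd t\ll u\,q^{2\beta}.
\]
For $u=1/Z$ and $Z\le|\nu|\le2Z$, we have $|e^{u(\beta+i\nu)}-1|\ge\sin1$. Cauchy--Schwarz now gives \eqref{eq:dyadic}. The same bound holds for the integral over $|\nu|\le1$, because $|F(t)|\le\min(1,kt)$.

Take $Y=n^2$ in \eqref{eq:expand}, and average over $x=ne^u$ with $0\le u\le\eta$. These values of $x$ lie in $[n,n+1)$. The averaging replaces $F$ by a continuous function with Mellin transform $\widehat F(s)(e^{\eta s}-1)/(\eta s)$. This transform is integrable on vertical lines, by Plancherel's theorem and Cauchy--Schwarz. With $y=n/(2q)$, Mellin inversion gives
\[
\frac1\eta\int_0^\eta S_{k,l}(ye^u)\dd u=\frac1{2\pi i}\int_{\re s=3/2}\widehat F(s)\,\frac{e^{\eta s}-1}{\eta s}\,\frac{y^s}{\zeta(s)}\sum_r\frac{h_q(r)}{r^s}\dd s .
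\]
Under the Riemann hypothesis, $1/\zeta(s)$ is holomorphic and $O((1+|\operatorname{Im}s|)^\delta)$ for $\re s\ge\beta$ \cite[Section 14.2]{Tit86}. We may therefore move the contour to $s=\beta+i\nu$, where $(e^{\eta s}-1)/(\eta s)\ll\min(1,n/|\nu|)$. By \eqref{eq:h} and \eqref{eq:dyadic}, the integral is
\[
\ll y^\beta q^{\beta+\delta}\sum_{j\ge0}2^{j\delta}\min(1,n2^{-j})\ll n^{\beta+\delta}q^\delta .
\]
Substituting into \eqref{eq:expand}, we obtain
\[
n\Delta(n)\ll n^{\beta+\delta}\sum_{q<n^2}|g(q)|\,3^{\omega(q)}q^{\delta-1}+n^{1/3}\ll n^{1/2+6\delta}.
\]
Choosing $\delta=\eps/6$ completes the proof. \qed

\end{document}
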